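\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tth}{\tilde\theta}

\title{Extended empirical likelihood of arbitrary order\\ for estimating equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended empirical likelihood dilates the contours of the empirical likelihood until they fill the parameter space. We show that the dilation can be computed from the data so that the coverage error is $O(n^{-r})$ for any prescribed $r$, whether the estimating equations are just-determined or over-determined. Only $2r+2$ moments are needed. With $s$ moments the error can be made $o(n^{-(s-2)/2})$, and in the over-determined case no choice of dilation does better. We assume Cram\'er's condition on a cone of frequencies. A counterexample shows that Cram\'er's condition on the estimating function alone does not give second order accuracy, even for the Bartlett correction.
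\end{abstract}

\section{Introduction}

Let a parameter $\theta_0\in\R^p$ be defined by $E\{g(X,\theta_0)\}=0$, where $g$ takes values in $\R^q$ and $q\ge p$. The original empirical likelihood (OEL) gives confidence regions for $\theta_0$ whose shape is determined by the data (Qin and Lawless, 1994; Owen, 2001). These regions tend to undercover, partly because a convex hull constraint confines them to a subset of $\R^p$ (Tsao, 2004). The extended empirical likelihood (EEL) of Tsao and Wu (2013, 2014) removes this restriction by dilating each OEL contour about the point estimate. Tsao and Wu (2014, Theorems 2 and 3 of the arXiv version) show that the EEL has a $\chi^2_q$ limit. For $q=p$, assuming 15 moments, they give a dilation which mimics the Bartlett correction and involves the population Bartlett constant.

Two other analytic corrections have a stated coverage error of $O(n^{-2})$: [1] the Bartlett corrected empirical likelihood (BEL) of DiCiccio, Hall and Romano (1991), carried over to $q>p$ by Chen and Cui (2007); and [2] the adjusted empirical likelihood of Liu and Chen (2010), which allows $q>p$ and assumes 18 moments. For smooth functions of means, higher orders are available from bootstrap calibration and iteration (Hall and Martin, 1988; Hall and La Scala, 1990) or from inverting an Edgeworth expansion (Hall, 1983; Withers, 1983). These devices do not enlarge the OEL domain, and their analyses do not aim at minimal moment conditions. Edgeworth expansions under reduced or minimal moment conditions were obtained for other statistics by Chibisov (1980), Hall (1987) and Babu and Bai (1993).

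In this paper we construct, for every $r\ge1$ and every $q\ge p$, a fully data-driven EEL with coverage error $O(n^{-r})$ under $2r+2$ moments. No nesting of the OEL contours is assumed. The second order version has a closed form and needs 6 moments, while 15 moments allow an error of $o(n^{-13/2})$. The construction uses the classical idea of Edgeworth inversion. The main work lies in carrying it out through dilations alone, and in showing that the estimated corrections cost no additional moments. We then show that the rate cannot be improved when $q>p$, and that our smoothness condition cannot be replaced by the one stated by Liu and Chen (2010) and Tsao and Wu (2014).

\section{Extended empirical likelihood of arbitrary order}

\subsection{Preliminaries}

Let $X_1,\dots,X_n$ be independent copies of $X$, and let $g(x,\theta)$ be continuous in $\theta\in\R^p$. The OEL is
\[
l(\theta)=-2\log\sup\Big\{\prod_{i=1}^n n\pi_i:\ \pi_i\ge0,\ \sum_{i=1}^n\pi_i=1,\ \sum_{i=1}^n\pi_ig(X_i,\theta)=0\Big\},
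\]
with $l(\theta)=\infty$ if no such weights exist. By Jensen's inequality,
\begin{equation}\label{dual}
l(\theta)\ge 2\sum_{i=1}^n\log\{1+\lambda^Tg(X_i,\theta)\}
\end{equation}
for every $\lambda$ that makes all the arguments positive. Equality holds if $\lambda$ is a stationary point of the right-hand side. Let $\K$ be a compact convex set with $\theta_0$ in its interior, and let $\tth$ be a measurable minimizer of $l$ over $\K$. Write $F_q$ and $f_q$ for the $\chi^2_q$ distribution function and density.

Fix an integer $r\ge1$ and put $k=2r$. A \emph{monomial} is a formal product $w=\partial^{\alpha_1}g_{i_1}\cdots\partial^{\alpha_j}g_{i_j}$ of $\theta$-derivatives of components of $g$. Its \emph{order} is $|w|=j+|\alpha_1|+\dots+|\alpha_j|$. Let $W$ be the vector of all monomials of orders $2,\dots,k+1$, evaluated at $(X,\theta_0)$. We use three conditions.

\medskip
\emph{Condition 1.} The only zero of $E\{g(X,\theta)\}$ in $\K$ is $\theta_0$. At $\theta_0$, the matrix $V_0=E(gg^T)$ is positive definite and $\Gamma_0=E(\partial g/\partial\theta^T)$ has rank $p$.

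\emph{Condition 2.} The function $g(x,\cdot)$ is $k+1$ times continuously differentiable on $\K$. There is a function $G\ge1$ with $E\{G(X)^2\}<\infty$ such that $\|\partial^\alpha g(x,\theta)\|\le G(x)^{1+|\alpha|}$ for $\theta\in\K$ and $|\alpha|\le k+1$.

\emph{Condition 3.} For some $\delta_0>0$, we have $|E\exp[i\{t^Tg(X,\theta_0)+t_1^TW\}]|\le1-\delta_0$ whenever $\|t\|\ge1/\delta_0$ and $\|t_1\|\le\delta_0\|t\|$.
\medskip

If $G$ has $s$ moments, Condition 2 asks for only $s/(1+j)$ moments of the $j$th derivatives. Condition 3 is Cram\'er's condition on a narrow cone around the frequencies of $g$. It holds in each of the following cases (see Appendix).
\begin{itemize}
\item[(a)] Cram\'er's condition holds for a vector $(g,W_0)$ of which $W$ is an affine function. This is the assumption needed to apply Bhattacharya and Ghosh (1978).
\item[(b)] On some open ball, the law of $X$ dominates a positive multiple of Lebesgue measure, $g(\cdot,\theta_0)$ and $W$ are twice continuously differentiable in $x$, and $1,g_1,\dots,g_q$ are linearly independent.
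\end{itemize}
A bivariate condition of a similar kind appears in Bloznelis and G\"otze (2022, Remark 4). For conditional versions of Cram\'er's condition, see Bai and Rao (1991) and Wei, Hu and Bai (2025).

\subsection{Composite similarity mapping}

The dilation is built from the scaled sums
\[
U_w(\theta)=n^{-|w|/2}\sum_{i=1}^nw(X_i,\theta),\qquad U(\theta)=\{U_w(\theta)\}_{2\le|w|\le k+1}.
\]
We write a vector indexed in this way as $u=(\Gamma,V,u')$. Here the $q\times p$ matrix $\Gamma$ and the symmetric $q\times q$ matrix $V$ hold the coordinates of order two, which correspond to $\partial g/\partial\theta^T$ and $gg^T$, and $u'$ holds the rest. Give $u_w$ the \emph{weight} $|w|-2$, and give a further variable $\nu$, which stands for $1/n$, the weight 2.

In the Appendix we define functions $a_1,\dots,a_{r-1}$ by the finite recursion (\ref{rec}), which involves only differentiation and Gaussian integration. They depend only on $p$, $q$ and $r$. Each $a_j(\tau,u,\nu)$ is a polynomial in $(u',\nu)$, homogeneous of weight $2j$. Its coefficients are smooth in $(\tau,\Gamma,V)$ on the set where $\tau>0$, $\Gamma$ has rank $p$ and $V$ is positive definite; off this set we put $a_j=0$.

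Fix $\kappa\in(0,1/2]$ and write $[x]_\kappa=\max\{-\kappa,\min(\kappa,x)\}$. The expansion factor of order $r$ is
\begin{equation}\label{gamma}
\gamma_r(\tau)=1+\Big[\sum_{j=1}^{r-1}a_j\{\tau,U(\tth),n^{-1}\}\Big]_\kappa+\frac12\Big(\frac{\tau}{n}\Big)^r .
\end{equation}
The associated composite similarity mapping is $h(\theta)=\tth+\gamma_r\{l(\theta)\}(\theta-\tth)$. It acts on each OEL contour as a dilation about $\tth$.

\subsection{Extended empirical likelihood on the full parameter space}

We define the EEL of order $r$ by
\begin{equation}\label{eel}
l_r^*(\theta)=\inf\{\tau>l(\tth):\psi_\theta(\tau)\le\tau\},\qquad
\psi_\theta(\tau)=l\Big\{\tth+\frac{\theta-\tth}{\gamma_r(\tau)}\Big\}.
\end{equation}
Thus $l_r^*(\theta)$ is the lowest level at which the dilated OEL region reaches $\theta$. If $0$ is interior to the convex hull of the $g(X_i,\tth)$, then $l$ is bounded near $\tth$. Since $\gamma_r(\tau)\to\infty$ as $\tau\to\infty$, the function $l_r^*$ is then finite on all of $\R^p$.

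If $\tau=l_r^*(\theta)>l(\tth)$ and $\psi_\theta$ is continuous at $\tau$, then $\psi_\theta(\tau)=\tau$. Hence $\theta=h(\theta')$ for a point $\theta'$ with $l(\theta')=\tau$, so $\theta$ lies on the dilated OEL contour of the same level. For $r=1$ the factor is $1+\tau/(2n)$, which is that of the first order EEL of Tsao and Wu (2014).

The accuracy of $l_r^*$ is governed by the truncated moment
\[
\Delta_n=E\big\{G^2\min(1,n^{-1/2}G)^{2r}\big\},\qquad G=G(X).
\]

\begin{theorem}\label{main}
Let $q\ge p$ and $r\ge1$. Under Conditions 1, 2 and 3, for every compact $I\subset(0,\infty)$,
\[
\sup_{c\in I}\big|\pr\{l_r^*(\theta_0)\le c\}-F_q(c)\big|=O(\Delta_n).
\]
\end{theorem}

For $2\le s\le2r+2$ we have $\min(1,x)^{2r}\le x^{s-2}$. Dominated convergence therefore gives the following rates.

\begin{corollary}\label{rates}
The error in Theorem \ref{main} is $O(n^{-r})$ if $E(G^{2r+2})<\infty$. It is $o(n^{-(s-2)/2})$ if $E(G^s)<\infty$ for a real $s$ with $2\le s<2r+2$.
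\end{corollary}

In particular, $s$ need not be known: an order $r$ larger than the moments warrant does not harm the rate.

\subsection{Second order extended empirical likelihood}

Let $\tilde g_i=g(X_i,\tth)$ and $h_{ij}=\tilde g_i^T(\sum_m\tilde g_m\tilde g_m^T)^{-1}\tilde g_j$.

\begin{corollary}\label{second}
For $r=2$ and all $q\ge p$, the factor (\ref{gamma}) is
\[
\gamma_2(\tau)=1+\Big[\frac1{4p}\sum_{i}h_{ii}^2-\frac1{6p}\sum_{i,j}h_{ij}^3\Big]_\kappa+\frac{\tau^2}{2n^2}.
\]
Under Conditions 1, 2 and 3 with $E(G^6)<\infty$, the coverage error is $O(n^{-2})$.
\end{corollary}

The quantity in brackets is $q\hat b/(2pn)$, where $\hat b$ is the moment estimator of the Bartlett constant
\begin{equation}\label{b}
b=\frac1q\Big[\frac12E\|Y\|^4-\frac13\sum_{i,j,m}\{E(Y_iY_jY_m)\}^2\Big],\qquad Y=V_0^{-1/2}g(X,\theta_0).
\end{equation}
The multiplier $q/p$ arises because a dilation changes only the part $l(\theta_0)-l(\tth)$ of the statistic. Given $l(\theta_0)$, this part is on average a fraction $p/q$ of the whole, to first order. So for $q>p$ the second order EEL agrees with the BEL in distribution to order $n^{-1}$, although not sample by sample.

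\section{Examples showing sharpness}

The first example shows that the rate in Corollary \ref{rates} is the best possible.

\begin{theorem}\label{lower}
Let $g(x,\theta)=x-(\theta^T,0^T)^T$ for $x\in\R^q$, and let $\theta_0=0$. Fix $s>2$, $c>0$ and a positive sequence $\delta_n\to0$. Let $l^*$ be defined by (\ref{eel}) with any positive data-dependent factor $\gamma(\tau)$. If $q=p$, assume also that $\gamma(\tau)\le1+e^{-1-c/2}$ for $\tau\le c+1$ and large $n$. Then there is a distribution which satisfies Conditions 1, 2 and 3 for every $r$, has $E(G^s)<\infty$, and for which
\[
|\pr\{l^*(\theta_0)\le c\}-F_q(c)|>\delta_nn^{-(s-2)/2}\quad\text{for infinitely many }n.
\]
\end{theorem}

For $q=p$, the class in Theorem \ref{lower} includes the OEL, and it includes $l_r^*$ whenever $\kappa<e^{-1-c/2}$.

It is natural to ask whether Condition 3 can be reduced to Cram\'er's condition on $g(X,\theta_0)$ alone. The second example shows that it cannot, even for a bounded scalar mean.

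\begin{theorem}\label{cramer}
Let $p=q=1$ and $g(x,\theta)=x-\theta$. There is a bounded $X$ with mean $\theta_0=0$, whose characteristic function tends to zero at infinity, and which has the following property. Let $T_n$ be the BEL statistic $(1-b/n)l(\theta_0)$, or $l^*_r(\theta_0)$ for some $r\ge2$. Then for every $c$ in a dense subset of $(0,\infty)$,
\[
|\pr(T_n\le c)-F_1(c)|>n^{-1}(\log n)^{-6}\quad\text{for infinitely many }n.
\]
\end{theorem}

This distribution satisfies the three conditions of Tsao and Wu (2014) and the hypotheses of Liu and Chen (2010, Theorem 1). Those conditions therefore do not imply that the BEL has error $O(n^{-2})$. The mechanism is a lattice variable plus a small quadratic term. It was found by G\"otze and van Zwet for a $U$-statistic whose kernel changes with $n$; see Bloznelis and G\"otze (2022, Example 1). Here it is produced by one fixed distribution and a standard statistic.

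\section{Discussion}

For over-determined equations, Corollary \ref{rates} and Theorem \ref{lower} determine the best coverage rate that any dilation can guarantee under a given number of moments. For just-determined equations the lower bound is proved only for dilations close to one, and we do not know whether larger dilations can do better. We have calibrated $l(\theta)$ against $\chi^2_q$, as Tsao and Wu do. The statistic $l(\theta)-l(\tth)$, with its $\chi^2_p$ limit, is not treated. The results are asymptotic, and we have not studied the finite-sample behaviour of $l_r^*$.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\section*{Appendix}

\subsection*{Construction of the coefficients}

Let $z\in\R^q$ be indexed by the monomials of order one, and put $x=(z,u)$. For a formal series $P$ in the monomials, let $x[P]$ be the number obtained by replacing each $w$ with $1\le|w|\le k+1$ by $x_w$ and deleting all other terms. For $v\in\R^p$, let $w(v)=\sum_\alpha v^\alpha\partial^\alpha w/\alpha!$ be the formal Taylor series of $w$. Define the polynomial
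\[
\Lambda(\lambda,v;x)=2x[\log\{1+\lambda^Tg(v)\}]=2\lambda^T(z+\Gamma v)-\lambda^TV\lambda+\text{terms linear in }u'.
\]
At $u'=0$ its Hessian in $(\lambda,v)$ is a constant invertible matrix. Restrict $(z,\lambda,v)$ to suitable large balls and take $u'$ small. The implicit function theorem then gives a smooth maximum $\ell(v)=\max_\lambda\Lambda$ and a smooth minimizer $\tilde v=\tilde v(x)$ of $\ell$. Put
\[
\hat u_w=x[w(\tilde v)],\qquad \gamma^\circ=1+\sum_{j<r}a_j(\tau,\hat u,\nu),\qquad H(\tau,z,u,\nu)=\ell\{(1-1/\gamma^\circ)\tilde v\}.
\]
For now the $a_j$ are arbitrary polynomials of the form described in \S2.2. At $u'=0$ we have $\ell(v)=(z+\Gamma v)^TV^{-1}(z+\Gamma v)$, so for any $\gamma>0$,
\begin{equation}\label{quad}
\ell\{(1-1/\gamma)\tilde v\}=z^TV^{-1}z-(1-\gamma^{-2})z^TMz,\qquad M=V^{-1}\Gamma(\Gamma^TV^{-1}\Gamma)^{-1}\Gamma^TV^{-1}.
\end{equation}
In particular $H=z^TV^{-1}z$ at $(u',\nu)=0$.

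Take $A$ so large that the ball $\|z\|<A$ contains the ellipsoid $z^TV^{-1}z\le c+1$. For a normal vector $N$ with mean $\mu$ and covariance $\Sigma$, set
\[
J(c,y,\mu,\Sigma,u,\nu)=\pr\{\|N\|\le A,\ H(c,N,u,\nu)\le c+y\}.
\]
For $c>0$ and small $(y,u',\nu)$, the set in braces is a smoothly varying perturbation of an ellipsoid. Hence $J$ is smooth, and its Taylor coefficients at $(y,u',\nu)=0$ do not depend on $A$.

Let $m$ be indexed like $u$, with $V$-block $V_m$, and let $\omega=(\xi,\zeta)$ be dual to $(z,u)$. Define
\begin{align*}
e(\omega)&=i\zeta^Tm-\tfrac12\xi^TV_m\xi,\qquad\qquad \beta_j(\nu)=\frac1{j!}\prod_{t=0}^{j-1}(1-t\nu),\\
Q(\omega)&=(0,m)\Big[\exp\Big(i\sum_w\omega_ww\Big)\Big]-\sum_{t=1}^r\frac{\nu^{t-1}e(\omega)^t}{t!},\\
\Pi(c,m,\nu)&=\sum_{j=0}^{k-1}\beta_j(\nu)\,Q(-i\partial_\mu,-i\partial_u)^j\,J\{c,0,\mu,(1-j\nu)V_m,u,\nu\}\Big|_{\mu=0,\ u=(1-j\nu)m}.
\end{align*}
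Here $Q$ is a polynomial in $(\omega,m,\nu)$, and $\Pi$ is smooth near $(m',\nu)=0$. We call a smooth function $O_j$ if its Taylor series in $(u',\nu)$, or in $(m',\nu)$, has no term of weight less than $j$.

\begin{lemma}\label{algebra}
(i) $\Pi=F_q(c)+O_1$, and the Taylor series of $\Pi$ has no term of odd weight.

(ii) Adding to $a_j$ a polynomial $a$ of weight $2j$ adds $(2p/q)\,cf_q(c)\,a(c,m,\nu)+O_{2j+1}$ to $\Pi$.
\end{lemma}

\begin{proof}
Consider a term of the first part of $Q$ with $t_1$ factors $\xi_w$ and $t_2$ factors $\zeta_w$. The weight of its coefficient exceeds the total weight of the variables $u_w$ that it differentiates by $t_1+2t_2-2$. The case $(t_1,t_2)=(1,0)$ contributes zero. The cases $(2,0)$ and $(0,1)$ add up to $e(\omega)$ and cancel against the term $t=1$ of the second part. In all other cases the excess is at least one. For $\nu^{t-1}e(\omega)^t$ with $t\ge2$, the excess is $2(t-1)$.

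So each application of $Q$ raises the weight by at least one. In particular, all coefficients of $Q$ have weight at least one, and $\Pi=J(c,0,0,V_m,m,\nu)+O_1=F_q(c)+O_1$.

Let $x^\dagger_w=(-1)^{|w|}x_w$. Then $\Lambda(-\lambda,-v;x^\dagger)=\Lambda(\lambda,v;x)$, so $\tilde v(x^\dagger)=-\tilde v(x)$ and $\hat u(x^\dagger)=\hat u(x)^\dagger$. The $a_j$ have even weight, so $H$ is unchanged by $x\mapsto x^\dagger$. Also, $Q$ is unchanged by $(\omega,m)\mapsto(\omega^\dagger,m^\dagger)$. Hence $\Pi(c,m^\dagger,\nu)=\Pi(c,m,\nu)$, which completes (i).

For (ii), note that $\hat u_w-u_w$ has higher weight than $u_w$. Thus $a(c,\hat u,\nu)=a(c,u,\nu)+O_{2j+1}$, and by (\ref{quad}) the function $H$ changes by $-2a(c,u,\nu)z^TMz+O_{2j+1}$. Interpolate linearly between the two versions of $H$. The change in $J$ is then an average of surface integrals of the change in $H$ against smooth densities. It is therefore $O_{2j}$, and at $y=0$, $\mu=0$, $\Sigma=V$ it equals
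\[
2a(c,u,\nu)f_q(c)E(N^TMN\mid N^TV^{-1}N=c)+O_{2j+1}.
\]
The conditional expectation is $pc/q$, since $V^{1/2}MV^{1/2}$ is an orthogonal projection of rank $p$. The terms of $\Pi$ that contain $Q$ change by $O_{2j+1}$.
\end{proof}

We now fix the coefficients. Given $a_1,\dots,a_{j-1}$, let $\Pi_{2j}$ be the part of weight $2j$ in the Taylor series of $\Pi$, computed with $a_j=\dots=a_{r-1}=0$. Set
\begin{equation}\label{rec}
a_j(c,m,\nu)=-\frac{q\,\Pi_{2j}(c,m,\nu)}{2p\,cf_q(c)}\qquad(j=1,\dots,r-1).
\end{equation}
By Lemma \ref{algebra} and induction, this choice gives
\begin{equation}\label{flat}
\Pi=F_q(c)+O_k .
\end{equation}

\subsection*{Proofs of Theorem \ref{main} and Corollary \ref{second}}

Let $I=[c_0,c_1]$, $\eps=n^{-1/2}$, $\nu=\eps^2$, $\Delta=\Delta_n$ and $\eta=\Delta^{1/k}$. Then $\eps\le\eta\to0$. Throughout, $n$ is large, and all bounds are uniform in $c\in I$.

Replacing $G$ by $\max(G,G_0)$ for a constant $G_0$ changes $\Delta$ by at most a constant factor. We may thus assume that the event $\{G=G_0\}$ has probability at least $1-\delta_0/4$, and that $g(X,\theta_0)$ has nonsingular conditional covariance on it. Put
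\[
G_i=G(X_i),\qquad \bar g(\theta)=\frac1n\sum_i g(X_i,\theta),\qquad Z=n^{1/2}\bar g(\theta_0),\qquad \rho=\sum_i(\eps G_i)^{k+2}.
\]
Write $U=U(\theta_0)$ and $u_0=(\Gamma_0,V_0,0)$. Note that $\rho\ge n^{-r}$, and that $|w(x,\theta)|\le G(x)^{|w|}$ on $\K$.

Let $x_i$ be the $i$th summand of $(Z,U,\rho)$, replaced by zero if $\eps G_i>1$. The probability that any summand is replaced is at most $n\,\pr(\eps G>1)\le\Delta$. Let $m$ be the $U$-part of $nE(x_1)$. By H\"older's inequality,
\begin{equation}\label{mom}
nE\{(\eps G)^{j+2}1(\eps G\le1)\}\le C\eta^{\min(j,k)}\qquad(j\ge0).
\end{equation}
Hence $m\to u_0$ and $|m_w|\le C\eta^{|w|-2}$.

Suppose that $y_i$ are independent, identically distributed and bounded in absolute value by $C(\eps G_i)^21(\eps G_i\le1)$. Markov's and Rosenthal's inequalities with exponent $k$, together with (\ref{mom}), give for each fixed $\delta>0$
\begin{equation}\label{conc}
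\pr\Big\{\Big|\sum_i(y_i-Ey_i)\Big|>\delta\Big\}\le C_\delta\big\{(nEy_1^2)^{k/2}+nE|y_1|^k\big\}=O(\Delta).
\end{equation}
So, outside an event of probability $O(\Delta)$, the point $(U,\rho)$ lies in any fixed neighbourhood of $(u_0,0)$. Likewise, the sample mean of any fixed function bounded by $CG^2$ is within $\delta$ of its expectation outside such an event.

\begin{lemma}\label{reduce}
Assume Conditions 1 and 2. There are constants $A$ and $C_1$ with the following property. For each small $\delta>0$, on an event of probability $1-O(\Delta)$, we have $\|U-u_0\|\le\delta$, $\rho\le\delta$, and for all $c\in I$,
\[
\|Z\|\le A,\ H(c,Z,U,\nu)+C_1\rho\le c\ \Longrightarrow\ l_r^*(\theta_0)\le c\ \Longrightarrow\ \|Z\|\le A,\ H(c,Z,U,\nu)-C_1\rho\le c .
\]
\end{lemma}

\begin{proof}
There are a small ball $\mathcal B\subset\K$ centred at $\theta_0$ and a constant $\delta_1>0$ such that the following hold outside an event of probability $O(\Delta)$:
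\begin{itemize}
\item[(a)] $n^{-1}\sum G_i^2\le E(G^2)+1$;
\item[(b)] $\|\bar g\|\ge\delta_1$ on $\K\setminus\mathcal B$;
\item[(c)] $\delta_1\|\theta-\theta'\|\le\|\bar g(\theta)-\bar g(\theta')\|\le\|\theta-\theta'\|/\delta_1$ on $\mathcal B$.
\end{itemize}
Part (a) follows from (\ref{conc}). For (b), apply (\ref{conc}) on a finite net and use the Lipschitz bound supplied by (a). For (c), apply (\ref{conc}) to $\partial g(X,\theta_0)/\partial\theta^T$ and to the oscillation of $\partial g/\partial\theta^T$ over $\mathcal B$. The mean of this oscillation is small when $\mathcal B$ is small, by dominated convergence.

We work on the event where (a)--(c) hold, $\|U-u_0\|\le\delta$ and $\rho\le\delta$. On it, $\eps G_i\le\delta^{1/(k+2)}$ for all $i$. The constants below do not depend on $\delta$ once $\delta$ is small. Write $\psi=\psi_{\theta_0}$. For $\tau\le c_1+1$ we have $1/2\le\gamma_r(\tau)\le2$.

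\emph{Step 1: localization.} In (\ref{dual}), take $\lambda$ of length $\eps$ in the direction of $\bar g(\theta)$. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$,
\begin{equation}\label{crude}
l(\theta)\ge2n^{1/2}\|\bar g(\theta)\|-C\qquad(\theta\in\K).
\end{equation}
Suppose $l_r^*(\theta_0)\le c_1$. Then for some $\tau\le c_1+1$, both $l(\tth)$ and $l(\theta')$ are at most $\tau$, where $\theta'=\tth+(\theta_0-\tth)/\gamma_r(\tau)$. By (\ref{crude}) and (b), $\tth\in\mathcal B$. Since $\|\theta'-\theta_0\|\le\|\tth-\theta_0\|$, also $\theta'\in\mathcal B$. Now (\ref{crude}) and (c) give $\|\theta'-\tth\|\le C\eps$. Hence $\|\theta_0-\tth\|\le C\eps$, and $\|Z\|\le A$ for a constant $A$. We enlarge $A$ so that the ball $\|z\|\le A/2$ contains the ellipsoid $z^TV_0^{-1}z\le c_1+2$. From now on, assume $\|Z\|\le A$.

\emph{Step 2: approximation.} Let $\Lambda_n(\lambda,v)=2\sum_i\log\{1+\eps\lambda^Tg(X_i,\theta_0+\eps v)\}$, with $(\lambda,v)$ in a large fixed ball. Expand $g$ and its first derivatives in $v$, and then expand the logarithm. Each discarded term or remainder in the $i$th summand is $O\{(\eps G_i)^{k+2}\}$, and only derivatives of $g$ up to order $k+1$ are used. Hence $\Lambda_n$ and its gradient differ from $\Lambda(\cdot\,;Z,U)$ and its gradient by $O(\rho)$. In the same way, $U_w(\theta_0+\eps v)=(Z,U)[w(v)]+O(\rho)$.

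The function $\Lambda_n$ is strictly concave in $\lambda$ and is close to the quadratic given by $u=u_0$. Its maximum in $\lambda$ is therefore attained in the interior, and (\ref{dual}) gives
\[
l(\theta_0+\eps v)=\ell(v)+O(\rho).
\]
In particular $l(\tth)\le l(\theta_0)\le C$. By (\ref{crude}), (b) and (c), the vector $v_n=(\tth-\theta_0)/\eps$ is bounded by a constant, which we may take to be smaller than the radius of the ball.

So $v_n$, with its multiplier, is a stationary point of $\Lambda_n$. At this point $\nabla\Lambda=O(\rho)$. As $\nabla\Lambda$ is $C^1$-close to an invertible affine map, $v_n=\tilde v+O(\rho)$. It follows that $U(\tth)=\hat u+O(\rho)$. For $c_0/10\le\tau\le c_1+1$, the truncation in (\ref{gamma}) is inactive and $\gamma_r(\tau)=\gamma^\circ+O(\rho)$. Thus, on this range,
\begin{equation}\label{psi}
\psi(\tau)=H(\tau,Z,U,\nu)+O(\rho).
\end{equation}

\emph{Step 3: the two implications.} Abbreviate $H(\tau,Z,U,\nu)$ to $H(\tau)$, and take $C_1$ large. If $H(c)+C_1\rho\le c$, then $l(\tth)\le\psi(c)<c$ by (\ref{psi}), so $l_r^*(\theta_0)\le c$.

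Conversely, if $l_r^*(\theta_0)\le c$, then $\psi(\tau)\le\tau$ for some $\tau\le c+\rho$. Suppose first that $\tau\ge c_0/10$. On the range in (\ref{psi}), the function $\tau-H(\tau)$ has slope between $1/2$ and $2$, so $H(c)\le c+C_1\rho$. Suppose instead that $\tau<c_0/10$. By (\ref{quad}) and $\gamma_r\le2$, we have $Z^TV_0^{-1}Z\le4\psi(\tau)+c_0/10\le c_0/2$ for small $\delta$. Then $H(c)<c$.
\end{proof}

\begin{lemma}\label{edge}
Assume Conditions 1, 2 and 3. For each real $C_1$ and each small enough $\delta>0$,
\[
\pr\{\|Z\|\le A,\ \|U-u_0\|\le\delta,\ \rho\le\delta,\ H(c,Z,U,\nu)+C_1\rho\le c\}=\Pi(c,m,\nu)+O(\Delta).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: smoothing.} Treat $\rho$ as a coordinate, write $x=(z,u,\rho)$, and let $F(x)=H(c,z,u,\nu)+C_1\rho-c$. Let $\sigma$ be smooth and nonincreasing, equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. Let $\chi(u,\rho)\in[0,1]$ be smooth, equal to 1 near $(u_0,0)$, and supported in the $\delta$-ball about that point. Put
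\[
f(x)=\chi(u,\rho)\,1(\|z\|\le A)\,\sigma\{F(x)/\Delta+j_0\},\qquad j_0\in\{0,1\}.
\]
This function is smooth, because $F>\Delta$ near $\|z\|=A$ on the support of $\chi$. By (\ref{conc}), the probability in the lemma lies between the two values of $Ef(\sum x_i)$, up to $O(\Delta)$.

Let $\hat f(\omega)=\int f(x)e^{-i\omega^Tx}dx$, where $\omega=(\xi,\zeta)$ and $\zeta$ is now dual to $(u,\rho)$. There is a constant $B$ such that, for every integer $t\ge0$,
\begin{align}
|\hat f(\omega)|&\le C_t\Delta^{-t}(1+\|\omega\|)^{-t}&&\text{for all }\omega,\label{f1}\\
|\hat f(\omega)|&\le C_t(1+\|\omega\|)^{-t}&&\text{for }\|\zeta\|\ge B\|\xi\|.\label{f2}
\end{align}
The first bound follows from ordinary integration by parts.

For the second, note that on the support of $\chi$ the factor $\sigma$ varies only inside the shell $c_0/2\le z^TV_0^{-1}z\le c_1+1$. Let $\chi_1(z)$ be smooth, equal to 1 on this shell, and equal to 0 near the origin. On its support, $\nabla_zF$ is bounded away from zero when $\delta$ is small. Let $\partial_\zeta$ denote the derivative in the direction $\zeta/\|\zeta\|$, and consider the vector field
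\[
\mathcal L=\partial_\zeta-\chi_1\,\frac{\partial_\zeta F}{\|\nabla_zF\|^2}\,(\nabla_zF)^T\nabla_z .
\]
Its coefficients have bounded derivatives of every order. It annihilates $F$ on the shell, and hence it annihilates the factor $\sigma$. Moreover, $\mathcal L(\omega^Tx)=\|\zeta\|+O(\|\xi\|)\ge\|\zeta\|/2$ if $B$ is large. Each integration by parts along $\mathcal L$ thus gains a factor $\|\zeta\|^{-1}$ without differentiating $\sigma$. This proves (\ref{f2}).

\emph{Step 2: expansion of the characteristic function.} Let $\phi(\omega)=E\exp(i\omega^Tx_1)$ and $\phi_0=\exp\{\nu e(\omega)\}$. The functions $e$ and $Q$ do not depend on the frequency of $\rho$. We claim that, for some fixed $D$ and all $\omega$,
\begin{equation}\label{Q}
|n(\phi-\phi_0)-Q|\le C\Delta(1+\|\omega\|)^D,\qquad |Q|\le C\eta(1+\|\omega\|)^D .
\end{equation}
Dropping the $\rho$-coordinate changes $n\phi$ by at most $C\Delta\|\omega\|$. Next, expand $e^{iy}-1$ to degree $k+1$, with remainder at most $|y|^{k+2}$. By (\ref{mom}), the remainder and the monomials of order at least $k+2$ contribute $O(\Delta)$ times a polynomial in $\|\omega\|$. So do the monomials of order one, because $Eg(X,\theta_0)=0$ and $n\eps E\{G1(\eps G>1)\}\le\Delta$. The remaining monomials give the first part of $Q$.

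Since $e(\omega)$ has nonpositive real part, $n(\phi_0-1)$ equals the sum in the second part of $Q$ up to $\nu^r|e(\omega)|^{r+1}$. Here $\nu^r\le\Delta$. Finally, the coefficients of $Q$ have weight at least one, so they are $O(\eta)$. This proves (\ref{Q}).

Following Bergstr\"om (1951), apply Taylor's formula to the $n$th power:
\[
\Big|\phi^n-\sum_{j<k}\binom nj(\phi-\phi_0)^j\phi_0^{n-j}\Big|\le\binom nk|\phi-\phi_0|^k\max(|\phi|,|\phi_0|)^{n-k}.
\]
Put $\Psi=\sum_{j<k}\beta_j(\nu)Q^j\exp\{(1-j\nu)e(\omega)\}$. Since $\beta_j(\nu)=n^{-j}\binom nj$, the bounds (\ref{Q}) give
\begin{equation}\label{rem}
|\phi^n-\Psi|\le C\Delta(1+\|\omega\|)^{kD}\max(|\phi|,|\phi_0|)^{n-k}\qquad\text{for all }\omega.
\end{equation}

\emph{Step 3: decay in the cone.} Let $\|\zeta\|\le B\|\xi\|$ and $t=\eps\xi$. On $\{G=G_0\}$ we have $\omega^Tx_1=t^Tg+t_1^TW+\text{constant}$, where $\|t_1\|\le B\eps\|t\|$. We consider three ranges of $t$.

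If $\|t\|\ge1/\delta_0$, Condition 3 gives $|\phi|\le1-\delta_0+2\,\pr(G>G_0)\le1-\delta_0/2$.

If $\|t\|\le t_0$ with $t_0$ small, use $1-|\phi|^2=E[1-\cos\{\omega^T(x_1-x_2)\}]$. Restrict the expectation to the event where $G(X_1)=G(X_2)=G_0$. This gives $1-|\phi|^2\ge\|t\|^2/C$.

If $t_0\le\|t\|\le1/\delta_0$, then $\phi-E\exp(it^Tg)\to0$ uniformly. Also $|E\exp(it^Tg)|<1$ for $t\ne0$, since otherwise the modulus would equal one at all integer multiples of $t$, contrary to Condition 3.

Together these cases show that in the cone
\begin{equation}\label{decay}
\max(|\phi|,|\phi_0|)^{n-k}\le\exp(-\|\xi\|^2/C)+\exp(-n/C).
\end{equation}

\emph{Step 4: inversion.} We now have $\int|\hat f|\,|\phi^n-\Psi|\,d\omega=O(\Delta)$. Outside the cone this follows from (\ref{f2}) and (\ref{rem}). Inside the cone, use (\ref{rem}) and (\ref{decay}). The first term of (\ref{decay}) is handled by (\ref{f1}) with $t=0$. The second is handled by (\ref{f1}) with $t$ large, since $\Delta\ge n^{-r}$.

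By Fourier inversion, up to $O(\Delta)$,
\[
Ef\Big(\sum x_i\Big)=\sum_{j<k}\beta_j(\nu)\,Q(-i\partial_\mu,-i\partial_u)^j\,Ef(\mu+N_j,u,0)\Big|_{\mu=0,\ u=(1-j\nu)m},
\]
where $N_j$ is centred normal with covariance $(1-j\nu)V_m$. Near these points $\chi=1$. Thus $Ef(\mu+N_j,u,0)$ is a weighted average of $J\{c,y,\mu,(1-j\nu)V_m,u,\nu\}$ over $|y|\le\Delta$. As $J$ is smooth, the right-hand side is $\Pi(c,m,\nu)+O(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{reduce}, and then Lemma \ref{edge} with $\pm C_1$. This gives $\pr\{l_r^*(\theta_0)\le c\}=\Pi(c,m,\nu)+O(\Delta)$. We have $m\to u_0$, $|m_w|\le C\eta^{|w|-2}$ and $\nu\le\eta^2$. So (\ref{flat}) and Taylor's theorem give $\Pi(c,m,\nu)=F_q(c)+O(\eta^k)$, and $\eta^k=\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{second}]
When $a_1=0$ we have $H=\ell(0)$. Hence $\Pi_2$ involves only derivative-free monomials and does not depend on $p$. To identify it, take $g=x-\theta$ in $\R^q$, and let $X$ have a smooth compactly supported density. The proof of Lemma \ref{reduce} applies also to $l(\theta_0)=\ell(0)+O(\rho)$. With Lemma \ref{edge}, it gives $\pr\{l(\theta_0)\le c\}=F_q(c)+\Pi_2+O(n^{-2})$.

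For such distributions, DiCiccio, Hall and Romano (1991) show that this probability is $F_q(c)-n^{-1}b\,cf_q(c)+O(n^{-2})$, with $b$ as in (\ref{b}). For each $V_0$, the third and fourth moments of such distributions fill an open set. So $\Pi_2=-n^{-1}b\,cf_q(c)$ holds as a polynomial identity in the scaled moments. Substituting $U(\tth)$ in (\ref{rec}) gives the stated formula. The rate follows from Corollary \ref{rates}.
\end{proof}

\subsection*{Sufficient conditions for Condition 3}

In case (a), the sum $t^Tg+t_1^TW$ is a constant plus a linear form in $(g,W_0)$. When $\|t_1\|/\|t\|$ is small, the coefficient vector of this form has norm at least $\|t\|/2$. Condition 3 follows.

In case (b), suppose that Condition 3 fails. Then the modulus tends to one along a sequence with $\|t\|\to\infty$, $t_1/\|t\|\to0$ and $t/\|t\|\to t_*$. The function $t_*^Tg$ is not constant on the ball, so one of its partial derivatives is bounded away from zero on a smaller ball. The law of $X$ dominates a nonzero measure with a smooth density supported there. One integration by parts shows that the contribution of this measure tends to zero. The modulus therefore stays away from one, which is a contradiction.

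\subsection*{Proof of Theorem \ref{lower}}

We may assume that $\delta_n\ge1/\log n$. Put $M_n=n^{1/2}\delta_n^{-1/(2s)}$ and $\kappa_0=e^{-1-c/2}$, and let $e_q$ be the last unit vector. Let $P$ be a symmetric mixture of $N(0,I)$ and finitely many atoms.

Consider a sample with $n-1$ points from $P$ and one point at $M_ne_q$. Let $\bar x$ be the mean of the last coordinates, so that $\bar x=n^{-1}M_n\{1+o_p(1)\}$. Let $l_q$ be the OEL for the mean of that coordinate; it is nonincreasing on $(-\infty,\bar x]$. With probability tending to one, for all $\tau\le c+1$,
\[
\psi_{\theta_0}(\tau)\ge l_q(\kappa_0\bar x).
\]
Indeed, dropping all constraints but the last gives $l\ge l_q(0)$ when $q>p$. When $q=p$, the centre $\tth$ is the sample mean with probability tending to one. The last coordinate of the point in (\ref{eel}) is then $(1-1/\gamma)\bar x\le\kappa_0\bar x$.

Now take $\lambda=1/(\kappa_0M_n)$ in (\ref{dual}). The outlier contributes $2\log(1+1/\kappa_0)+o_p(1)$, and the other points contribute $-2+o_p(1)$. The limit of the total exceeds $c$. So the coverage probability for such a sample tends to zero. The same holds for an outlier at $-M_ne_q$.

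Fix $j\ge1$ and put $\pi=2^{-j}M_n^{-s}$, so that $n\pi=2^{-j}\delta_n^{1/2}n^{-(s-2)/2}\to0$. Let $P'$ be $(1-\pi)P$ plus masses $\pi/2$ at $\pm M_ne_q$. Let $\beta$ and $\beta'$ be the coverage probabilities under $P$ and $P'$. Conditioning on the number of outliers gives
\[
\beta'=\beta-n\pi\{\beta+o(1)\}.
\]
For large $n$, one of $\beta$ and $\beta'$ therefore differs from $F_q(c)$ by at least $n\pi F_q(c)/3$. This exceeds $2\delta_nn^{-(s-2)/2}$ for large $n$.

Start from $P_0=N(0,I)$. At stage $j$, apply this argument to $P=P_{j-1}$ with a large $n=n_j$, and let $P_j$ be whichever of $P$ and $P'$ has the larger error. Let $n_j$ grow so fast that, for each $j$, all later stages change the law of a sample of size $n_j$ by less than $\delta_{n_j}n_j^{-(s-2)/2}$ in total variation. The limit distribution then has the asserted error at every $n_j$.

The limit is symmetric and has a normal component. Stage $j$ adds at most $2^{-j}$ to $E\|X\|^s$. So Conditions 1 and 2 hold with $G=C(1+\|X\|)$ and $E(G^s)<\infty$, and Condition 3 holds by case (b). \qed

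\subsection*{Proof of Theorem \ref{cramer}}

Write $\eps=n^{-1/2}$, $L=\log n$ and $w_n=n^{-1}L^{-6}$. We first perturb a smooth law so that $l(0)$ is too concentrated at one sample size, and then iterate.

\emph{Step 1: the perturbation.} Fix $c>0$. Let $\mu$ have mean zero, variance $V$ and a smooth compactly supported density $f$. Put
\[
\lambda_0=\eps(c/V)^{1/2},\qquad d=\eps/L,\qquad y_j=\{\exp(\lambda_0jd)-1\}/\lambda_0\quad(j\in\mathbb Z).
\]
Draw $X^\circ$ from $\mu$. Round it at random to one of the two adjacent points $y_j$, preserving its conditional mean. Then add $\eps^{11/4}\xi$, where $\xi$ is independent and has a smooth symmetric density on $[-1,1]$. Call the result $X$ and its law $\mu_n$. Then $\mu_n$ has mean zero and a smooth compactly supported density, and $|X-X^\circ|\le Cd$.

We claim that the characteristic functions satisfy
\begin{equation}\label{unif}
\sup_t|\hat\mu_n(t)-\hat\mu(t)|\to0 .
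\end{equation}
For $|t|\le L^{1/2}/\eps$, the difference is at most $C|t|d\le CL^{-1/2}$. For larger $|t|$, the function $\hat\mu$ tends to zero uniformly, so it suffices to bound $\hat\mu_n$. For $|t|\ge\eps^{-3}$, the factor $E\exp(it\eps^{11/4}\xi)$ tends to zero uniformly.

In the remaining range, note that the probabilities of the points $y_j$ differ from $d\,f(y_j)$ by $O(\eps)$ in total. The sequence $d\,f(y_j)$ has total variation $O(d)$ and is supported on $O(1/d)$ consecutive indices. There the phase $j\mapsto ty_j$ has second derivative of exact order $\vartheta=|t|\eps d^2$. Van der Corput's test bounds an exponential sum of length $N$ with such a phase by $C(N\vartheta^{1/2}+\vartheta^{-1/2})$; see Graham and Kolesnik (1991, Theorem 2.2). Summation by parts gives
\[
|\hat\mu_n(t)|\le C\{\eps+(|t|\eps d^2)^{1/2}+(|t|\eps)^{-1/2}\}\le CL^{-1/4}.
\]
This proves (\ref{unif}).

\emph{Step 2: concentration.} Let $X_1,\dots,X_n$ be drawn from $\mu_n$. Put
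\[
S(\lambda)=2\sum_i\log(1+\lambda X_i),\qquad Y_i=\frac{X_i}{1+\lambda_0X_i},\qquad D=\eps\sum_iY_i,\qquad a=L^{-3}.
\]
We first show that
\begin{equation}\label{small}
\pr(|D|\le a\eps)\ge a\eps/C .
\end{equation}
For a large constant $\beta$, the function $R(x)=(1-x^2)\{\sin(\beta x)/(\beta x)\}^4$ has positive integral. It is at most $1(|x|\le1)$, and its Fourier transform is continuous with compact support. Let $\phi$ be the characteristic function of $Y_1$. Then
\[
E\,R\{D/(a\eps)\}=\frac{a\eps}{2\pi}\int\hat R(a\eps t)\,\phi(\eps t)^n\,dt,
\]
and only $|\eps t|\le CL^3$ contributes. The variable $Y_1$ is bounded and equals $X_1^\circ+O(\eps)$. Hence $|\phi(y)|\le\exp(-Vy^2/4)$ on a fixed neighbourhood of zero, and $|\phi(y)|$ is bounded away from one on the rest of the range $|y|\le CL^3$. Also, $D$ converges in law to $N\{-(cV)^{1/2},V\}$. By dominated convergence, the integral tends to a positive limit. This proves (\ref{small}).

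By Hoeffding's inequality, two further statements hold outside an event of probability $O(n^{-3})$. First, $n^{-1}\sum X_i^2=V+O(\eps L)$. Second, $S(\lambda_0)$ is within $O(\eps^{11/4}L)=o(w_n)$ of the lattice $2\lambda_0d\,\mathbb Z$, because $\log(1+\lambda_0y_j)=\lambda_0jd$ and the added noise is centred.

Suppose that both statements hold and that $|D|\le a\eps$. Then $|S'(\lambda_0)|\le2a$, and $S''\le-nV$ on $[0,2\lambda_0]$. By (\ref{dual}) and Taylor expansion,
\[
0\le l(0)-S(\lambda_0)\le\frac{2a^2}{nV}=O(w_n),\qquad
S(\lambda_0)=\frac{2\lambda_0D}{\eps}+\lambda_0^2\sum_i X_i^2+O(\eps)=c+O(\eps L).
\]
The lattice has span of order $\eps^2/L$, so only $O(L^2/\eps)$ of its points can occur. By (\ref{small}), one of them, say $c_n$, occurs with probability at least $a\eps^2/(CL^2)=w_nL/C$. Thus $c_n\to c$ and, for all large $n$,
\begin{equation}\label{spike}
\pr\{|l(0)-c_n|<w_nL^{1/4}\}>w_nL^{1/2}.
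\end{equation}

\emph{Step 3: iteration.} Repeat the perturbation with targets $c^{(1)},c^{(2)},\dots$ in which every positive rational occurs infinitely often, and with sample sizes $n_1<n_2<\cdots$. The event in (\ref{spike}) is open in $\R^n$, so the inequality persists in a weak neighbourhood of $\mu_n$. Let $n_j$ grow so fast that the displacements $Cd$ and the distances in (\ref{unif}) are summable, that $|c_{n_j}-c^{(j)}|\le1/j$, and that the limit law lies in each of these neighbourhoods. The limit is bounded, has mean zero, and satisfies (\ref{spike}) at every $n_j$. Its characteristic function is a uniform limit of functions that vanish at infinity.

\emph{Step 4: coverage.} Under the limit law, let $l_B=(1-b/n)l(0)$ and $r\ge2$, and suppose that $l(0)$ lies in a fixed compact subset of $(0,\infty)$. We use Step 2 of the proof of Lemma \ref{reduce}, which does not need Condition 3. Here $\Delta$ and $\rho$ are $O(n^{-2})$.

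Outside an event of probability $O(n^{-2})$, Hoeffding's inequality and the formula for $a_1$ give $\gamma_r(\tau)=1+b/(2n)+O(\eps^3L)$ on compact ranges of $\tau>0$. Then (\ref{quad}) and (\ref{psi}) give $\psi(\tau)=l_B+O(\eps^3L)$. Small values of $\tau$ are excluded as in Step 3 of that proof. So $l_r^*(0)=l_B+o(w_n)$.

Fix a positive rational $c$, and let $n$ run through the $n_j$ with $c^{(j)}=c$. By (\ref{spike}), $T_n$ gives probability at least $w_nL^{1/2}/2$ to an interval of length $O(w_nL^{1/4})$ whose endpoints tend to $c$. The $\chi^2_1$ probability of this interval is $O(w_nL^{1/4})$. So the coverage error exceeds $w_nL^{1/2}/5$ at one of its endpoints. Since distribution functions are monotone and $f_1$ is bounded near $c$, the error exceeds $w_n$ throughout an adjacent interval of length $w_n$.

For each $N$, the set of levels at which the error exceeds $w_n$ for some $n\ge N$ therefore contains a dense open subset of $(0,\infty)$. By Baire's theorem, the intersection of these sets is dense. \qed

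\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Babu, G. J. and Bai, Z. D. (1993). Edgeworth expansions of a function of sample means under minimal moment conditions and partial Cram\'er's condition. \emph{Sankhy\=a} A \textbf{55}, 244--258.

Bai, Z. D. and Rao, C. R. (1991). Edgeworth expansion of a function of sample means. \emph{Ann. Statist.} \textbf{19}, 1295--1315.

Bergstr\"om, H. (1951). On asymptotic expansions of probability functions. \emph{Skand. Aktuarietidskr.} \textbf{34}, 1--34.

Bhattacharya, R. N. and Ghosh, J. K. (1978). On the validity of the formal Edgeworth expansion. \emph{Ann. Statist.} \textbf{6}, 434--451.

Bloznelis, M. and G\"otze, F. (2022). Edgeworth approximations for distributions of symmetric statistics. \emph{Probab. Theory Relat. Fields} \textbf{183}. Numbering follows arXiv:2102.03589.

Chen, S. X. and Cui, H. (2007). On the second-order properties of empirical likelihood with moment restrictions. \emph{J. Econometrics} \textbf{141}, 492--516.

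Chibisov, D. M. (1980). An asymptotic expansion for the distribution of a statistic admitting a stochastic expansion, I. \emph{Theory Probab. Appl.} \textbf{25}, 732--744.

DiCiccio, T., Hall, P. and Romano, J. (1991). Empirical likelihood is Bartlett-correctable. \emph{Ann. Statist.} \textbf{19}, 1053--1061.

Graham, S. W. and Kolesnik, G. (1991). \emph{Van der Corput's Method of Exponential Sums}. Cambridge University Press.

Hall, P. (1983). Inverting an Edgeworth expansion. \emph{Ann. Statist.} \textbf{11}, 569--576.

Hall, P. (1987). Edgeworth expansion for Student's $t$ statistic under minimal moment conditions. \emph{Ann. Probab.} \textbf{15}, 920--931.

Hall, P. and La Scala, B. (1990). Methodology and algorithms of empirical likelihood. \emph{Int. Statist. Rev.} \textbf{58}, 109--127.

Hall, P. and Martin, M. A. (1988). On bootstrap resampling and iteration. \emph{Biometrika} \textbf{75}, 661--671.

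Liu, Y. and Chen, J. (2010). Adjusted empirical likelihood with high-order precision. \emph{Ann. Statist.} \textbf{38}, 1341--1362.

Owen, A. B. (2001). \emph{Empirical Likelihood}. Chapman \& Hall/CRC.

Qin, J. and Lawless, J. (1994). Empirical likelihood and general estimating equations. \emph{Ann. Statist.} \textbf{22}, 300--325.

Tsao, M. (2004). Bounds on coverage probabilities of the empirical likelihood ratio confidence regions. \emph{Ann. Statist.} \textbf{32}, 1215--1221.

Tsao, M. and Wu, F. (2013). Empirical likelihood on the full parameter space. \emph{Ann. Statist.} \textbf{41}, 2176--2196.

Tsao, M. and Wu, F. (2014). Extended empirical likelihood for estimating equations. \emph{Biometrika} \textbf{101}, 703--710. Conditions and theorems are cited from arXiv:1306.1493.

Wei, Y., Hu, J. and Bai, Z. (2025). A general partial Cram\'er's condition for Edgeworth expansion of a function of sample means with applications. arXiv:2511.01603.

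Withers, C. S. (1983). Expansions for the distribution and quantiles of a regular functional of the empirical distribution with applications to nonparametric confidence intervals. \emph{Ann. Statist.} \textbf{11}, 577--587.

\endgroup
\end{document}
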